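\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\G{\mathbb{G}}
\def\O{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\iu{\mathtt{i}}
\def\Gg{\widehat{\Gamma}}
\def\Db{\mathcal{D}^b_{\rm coh}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Gamma conjectures for Grassmannians]
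{Gamma conjectures for Grassmannians:\\ a proof from one narrow sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Galkin, Golyshev and Iritani that
Grassmannians satisfy Gamma Conjectures I and II, with asymptotic bases coming
from mutations of Kapranov's collection. We show that Gamma Conjecture II holds
as soon as the flat sections of one full exceptional collection have exponential
asymptotics in one sector, however narrow. For Kapranov's collection these flat
sections are wedge products of rotations of a single Mellin integral, and the
hypothesis can be read off directly. The argument bypasses the Stokes data of
projective space and the abelian/non-abelian correspondence for big quantum
cohomology, and it needs no separate existence theory for repeated eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

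\section{Introduction}

\subsection{Gamma class and flat sections}
Let $F$ be a Fano manifold whose tangent bundle has Chern roots $\delta_i$. Its
\emph{Gamma class} is $\Gg_F=\prod_i\Gamma(1+\delta_i)$. Following Iritani
\cite{Iri} and Katzarkov--Kontsevich--Pantev \cite{KKP}, one attaches to
$E\in\Db(F)$ the flat section $s_E$ of the quantum connection whose behaviour at
the regular singular point $z=\infty$ is prescribed by the class
\[
\Gg_F\Ch(E),\qquad \Ch(E)=\sum_k(2\pi\iu)^k\ch_k(E).
\]
The Gamma conjectures of Galkin--Golyshev--Iritani \cite{GGI} predict the
behaviour of these sections at the irregular singular point $z=0$. According to
Conjecture I, $s_\O$ is the most rapidly decaying flat section on the positive
real axis. Conjecture II, a refinement of Dubrovin's conjecture \cite{Dub98},
concerns the case of semisimple quantum cohomology. It predicts that the
\emph{asymptotic basis}, which is characterized by exponential asymptotics in a
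sector of opening greater than $\pi$, comes from a full exceptional collection.
The precise statements are recalled in \S\ref{subsec:conj}.

\subsection{Gamma conjectures for Grassmannians}
Let $\G=G(r,N)$, $1\le r\le N-1$, be the Grassmannian of $r$-planes in $\C^N$,
with tautological bundle $V$. Our purpose is to give a simpler proof of the main
theorem of \cite{GGI}. Projective spaces are included as the case $r=1$.

\begin{theorem}[Theorem \ref{thm:main}]
The Grassmannian $\G$ satisfies Property $\O$ and Gamma Conjectures I and II. Its
asymptotic bases have the form $\{\Gg_\G\Ch(E_i)\}$, where $\{E_i\}$ is obtained
by mutations from Kapranov's collection $\{S^\nu V^*\}$.
\end{theorem}

The quantum connection of $\G$ is an exterior power of that of $\P^{N-1}$. The
earlier proofs of Conjecture II first determine an asymptotic basis of
$\P^{N-1}$, which is a mutation of Beilinson's collection, and then have to
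recognize its exterior power as a mutation of Kapranov's collection. The
following criterion makes both steps unnecessary.

\begin{theorem}[Theorem \ref{thm:criterion}]
Let $F$ be a Fano manifold with semisimple quantum product $\star_0$. Suppose that
the flat sections of a full exceptional collection have exponential asymptotics
\emph{(Definition \ref{def:exp})} in some open sector. Then, for every admissible
phase, the asymptotic basis exists and comes from a mutation of this collection.
\end{theorem}

To prove the criterion, we sort the collection by rate of growth, using
mutations. This adds to each flat section only sections that grow no faster.
Semiorthogonality then carries the asymptotics to the opposite sector, and the
Phragm\'en--Lindel\"of principle fills in the gap between the two sectors. The
coefficients of the mutations never have to be computed. For $\G$, Kapranov's
collection itself satisfies the hypothesis, in a sector of opening $2\pi/N$.

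\subsection{Earlier work}
The sources of the ingredients, and the closest results, are as follows.
\begin{itemize}
\item
Ueda \cite{Ued} determined the Stokes matrices of $\G$. The proof of the Gamma
conjectures in \cite{GGI} treats $\P^{N-1}$ by means of the Laplace-dual
connection, and passes to $\G$ through isomonodromic deformation and the
abelian/non-abelian correspondence for Frobenius manifolds \cite{CFKS}.
Cotti--Dubrovin--Guzzetti \cite{CDG} gave another proof of Conjecture II, by
computing the monodromy data and analysing the braid group action.
Cotti--Varchenko \cite{CV} obtained an equivariant version. For approaches to
Conjecture I by mirror symmetry, see \cite{GI,Chow}.
\item
The description of the quantum connection of $\G$ as an exterior power is due to
Bertram--Ciocan-Fontanine--Kim \cite{BCFK} and Golyshev--Manivel \cite{GM}. The
matching formula \eqref{eq:gammawedge} for $\Gg_\G\Ch(S^\nu V^*)$ is due to
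\cite{GGI}. We use both, and include their proofs.
\item
The asymptotics of the Mellin integral in \S\ref{subsec:mellin} go back to Barnes
\cite{Bar}, and were applied to projective spaces by Dubrovin \cite{Dub99} and
Guzzetti \cite{Guz}. Tarasov--Varchenko \cite[\S5]{TV}, following Guzzetti,
observed that $N$ consecutive line bundles on $\P^{N-1}$ have exponential
asymptotics in a common narrow sector; they then reach a wide sector by explicit
braids. Our criterion replaces this last step by a general argument.
\item
That a Stokes filtration and the pairing together determine the Stokes data is a
known principle; see Hertling--Sabbah \cite{HS} and Sanda--Shamoto \cite{SS}.
Proposition \ref{prop:widen} is an elementary form of it which does not
presuppose the existence of solutions in wide sectors. Sorting a collection by
mutations is also a familiar device; for projective spaces it occurs, for
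instance, in \cite{WZ}. Different sufficient conditions for Conjecture II are
given in \cite{HK,HKLS}.
\end{itemize}

\subsection{Plan of the paper}
Definitions are collected in \S\ref{sec:conn}, the criterion is proved in
\S\ref{sec:criterion}, and it is applied to Grassmannians in \S\ref{sec:G}. These
sections work at the origin $\tau=0$ of quantum cohomology. The validity of
Conjecture II is known to be independent of $\tau$; to avoid relying on
\cite{GGI} for this general fact, we prove it in Appendix \ref{app:tau}.

From the geometry of $\G$ we quote Kapranov's theorem and the presentation of the
small quantum cohomology ring. From analysis we quote three textbook results: the
Phragm\'en--Lindel\"of principle, the existence of asymptotic solutions for a
system with \emph{distinct} eigenvalues, and (in the appendix only) Levinson's
theorem. Each is stated where it is used.

\section{Quantum connection and Gamma conjectures}
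\label{sec:conn}
This section sets up notation and recalls the conjectures, with the conventions
of \cite{GGI}.

\subsection{Flat sections near $z=\infty$}
Let $H^\bullet(F)$ be the even cohomology of a Fano manifold $F$ with complex
coefficients, $n$ its dimension, $(\cdot,\cdot)$ the Poincar\'e pairing and
$\star_0$ the quantum product at $\tau=0$. Let $\mu$ act on $H^{2k}(F)$ by the
scalar $k-\frac12\dim F$, and put $\rho=(c_1(F)\cup)$. A \emph{flat section} is an
$H^\bullet(F)$-valued solution of
\begin{equation}
\label{eq:qde}
z\frac{ds}{dz}=\frac1z\,c_1(F)\star_0s-\mu s
\end{equation}
on the universal cover of $\C^\times$; thus $\arg z$ is a real number. The
canonical fundamental solution has the form $z^{-\mu}L(z)z^\rho$, where $L$ is
holomorphic at $\infty$ and $L(\infty)=\id$ \cite{Dub99,Iri}. One sets
\[
\Phi(\alpha)=(2\pi)^{-\frac{\dim F}{2}}z^{-\mu}L(z)z^\rho\alpha,
\qquad s_E=\Phi\bigl(\Gg_F\Ch(E)\bigr).
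\]
As $z^{\pm\rho}$ are polynomials in $\log z$, we have, for some $\epsilon>0$,
\begin{equation}
\label{eq:framing}
(2\pi)^{\frac{\dim F}{2}}z^\mu\Phi(\alpha)=z^\rho\alpha+O(|z|^{-\epsilon})
\qquad\text{as }z\to\infty
\end{equation}
along every ray. For the same reason, this estimate along a single ray
characterizes $\Phi(\alpha)$ among flat sections.

The operator $(c_1(F)\star_0)$ is self-adjoint and $\mu$ is skew-adjoint. Hence,
for flat sections $s$ and $s'$, the number
\[
[s,s'):=\bigl(s(e^{-\pi\iu}z),s'(z)\bigr)
\]
is independent of $z$.

\begin{lemma}[\cite{Iri}]
\label{lem:euler}
For $E,E'\in\Db(F)$, the number $[s_E,s_{E'})$ equals the Euler pairing
$\chi(E,E')$.
\end{lemma}

\begin{proof}
Let $z\to\infty$ and use \eqref{eq:framing}. Since $z^{-\mu}$ is an isometry,
$\rho$ is self-adjoint and $e^{\pi\iu\mu}\rho=-\rho e^{\pi\iu\mu}$, we get
$[\Phi(\alpha),\Phi(\beta))=(2\pi)^{-\dim F}(e^{\pi\iu\rho}e^{\pi\iu\mu}\alpha,\beta)$.
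Therefore
\[
[s_E,s_{E'})=\frac1{(2\pi\iu)^{\dim F}}\int_F\Ch(E^\vee)\Ch(E')
\prod_ie^{\pi\iu\delta_i}\Gamma(1-\delta_i)\Gamma(1+\delta_i).
\]
By the reflection formula, the $i$th factor is
$2\pi\iu\delta_i/(1-e^{-2\pi\iu\delta_i})$. Now apply Hirzebruch--Riemann--Roch.
\end{proof}

\subsection{Exponential bases}
\label{subsec:exp}
Assume that $\star_0$ is semisimple, with primitive idempotents
$\psi_1,\dots,\psi_n$. They are pairwise orthogonal, so $(\psi_i,\psi_i)\ne0$.
Write $c_1(F)\star_0\psi_i=u_i\psi_i$; the $u_i$ need not be distinct. A
\emph{sector} is a non-empty set $\{\theta_1<\arg z<\theta_2\}$. Limits in a
sector are taken uniformly on closed subsectors.

\begin{definition}
\label{def:exp}
Flat sections $s_1,\dots,s_n$ form an \emph{exponential basis} in a sector
$\Sigma$ if, for each $i$, the function $e^{u_i/z}s_i(z)$ tends to a non-zero
multiple of $\psi_i$ as $z\to0$ in $\Sigma$.
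\end{definition}

Such sections are linearly independent, so they are a basis of the space of flat
sections.

\begin{lemma}
\label{lem:tri}
Let $(s_j)$ be an exponential basis in a sector containing the ray
$\arg z=\theta$, and let $y=\sum_jb_js_j$. Suppose that $e^{u_i/z}y$ tends to a
non-zero multiple of $\psi_i$ along this ray. Then $b_i\ne0$, and every other $j$
with $b_j\ne0$ satisfies $\re(e^{-\iu\theta}u_j)>\re(e^{-\iu\theta}u_i)$.
\end{lemma}

\begin{proof}
The frame $(e^{u_j/z}s_j)$ converges to a basis, and the coordinates of
$e^{u_i/z}y$ in this frame are $b_je^{(u_i-u_j)/z}$. The $i$th coordinate must
have a non-zero limit and the others must tend to zero.
\end{proof}

A phase $\phi\in\R$ is \emph{admissible} if $\im(e^{-\iu\phi}(u_i-u_j))\ne0$
whenever $u_i\ne u_j$. An \emph{asymptotic basis} of admissible phase $\phi$
consists of classes $A_1,\dots,A_n$ whose flat sections $y_i=\Phi(A_i)$ satisfy
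\[
e^{u_i/z}y_i(z)\to\pm\psi_i/\sqrt{(\psi_i,\psi_i)}
\qquad\text{as $z\to0$ in }|\arg z-\phi|<\tfrac\pi2+\epsilon
\]
for some $\epsilon>0$. We use the same name for $(y_i)$. Applying Lemma
\ref{lem:tri} on the two opposite rays $\arg z=\phi\pm\frac\pi2$ shows that it is
unique up to signs. We do not assume that it exists.

\subsection{Gamma conjectures: statement}
\label{subsec:conj}
Let $T$ be the spectral radius of $(c_1(F)\star_0)$. \emph{Property $\O$} requires
that $T$ be a simple eigenvalue, and that every eigenvalue $u$ of modulus $T$
satisfy $u^\iota=T^\iota$, where $\iota$ is the Fano index. Given Property $\O$,
\emph{Gamma Conjecture I} asserts that
\[
\cA:=\{s\text{ flat}:\ \|e^{T/z}s(z)\|=O(z^{-k})\text{ as $z\to+0$, for some }k\}
\]
is the line spanned by $s_\O=\Phi(\Gg_F)$.

In the semisimple case, \emph{Gamma Conjecture II} asserts that for each
admissible phase the asymptotic basis is $A_i=\Gg_F\Ch(E_i)$ for some full
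exceptional collection $(E_1,\dots,E_n)$ of $\Db(F)$. Signs do not matter, since
they can be changed by shifting the $E_i$.

\section{A criterion for Gamma Conjecture II}
\label{sec:criterion}
In this section $F$ is any Fano manifold for which $\star_0$ is semisimple. The
criterion has an analytic half and a combinatorial half, which we treat in turn.

\subsection{From a narrow sector to a wide sector}
We use the Phragm\'en--Lindel\"of principle in the following form
\cite[\S\S5.61--5.64]{Tit}.
\begin{quote}
Let $f$ be holomorphic on a closed sector of opening less than $\pi$, with
$\|f(z)\|\le Ce^{C/|z|}$ for $0<|z|\le1$. If $f$ has a finite limit as $z\to0$
along each edge, then the two limits agree and $f$ converges uniformly in the
sector.
\end{quote}
Given an admissible phase $\phi$, number the idempotents so that
\begin{equation}
\label{eq:order}
\im(e^{-\iu\phi}u_1)\ge\im(e^{-\iu\phi}u_2)\ge\dots\ge\im(e^{-\iu\phi}u_n).
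\end{equation}

\begin{proposition}
\label{prop:widen}
Let $(s_i)$ be an exponential basis in a sector containing the ray
$\arg z=\phi+\frac\pi2$. Suppose that the flat sections
$y_i\in s_i+\sum_{j<i}\C s_j$ satisfy $[y_i,y_j)=\delta_{ij}$ for all $i\ge j$.
Then $(y_i)$ is the asymptotic basis of phase $\phi$. The same holds with
$\phi-\frac\pi2$ and $\sum_{j>i}$ in place of $\phi+\frac\pi2$ and $\sum_{j<i}$.
\end{proposition}

\begin{proof}
Put $\Sigma_\pm=\{|\arg z-(\phi\pm\frac\pi2)|\le\epsilon\}$ with $\epsilon>0$
small. On the central ray of $\Sigma_+$ we have
$\re(u/z)=\im(e^{-\iu\phi}u)/|z|$. So admissibility and \eqref{eq:order} give:
\begin{equation}
\label{eq:decay}
\text{for $k<l$, the function $e^{(u_l-u_k)/z}$ is identically $1$ or tends to
$0$ in $\Sigma_+$.}
\end{equation}
Let $v_i\in\C^\times\psi_i$ be the limit of $e^{u_i/z}s_i$, and set
$f_i=e^{u_i/z}y_i$. By \eqref{eq:decay}, $f_i$ has a limit
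$v_i'\in v_i+\sum_{j<i}\C v_j$ in $\Sigma_+$. In particular the $v'_i$ form a
basis. Consider the identity
\begin{equation}
\label{eq:reflect}
\bigl(f_i(e^{-\pi\iu}z),f_j(z)\bigr)=e^{(u_j-u_i)/z}\,[y_i,y_j),
\qquad z\in\Sigma_+.
\end{equation}
The right-hand side equals $\delta_{ij}$ for $i\ge j$, and it has a limit for
$i<j$ by \eqref{eq:decay}. Since the $f_j(z)$ converge to a basis, each $f_i$ has
a limit in $\Sigma_-=e^{-\pi\iu}\Sigma_+$ as well.

Gronwall's inequality, applied to \eqref{eq:qde} along rays, gives
$\|f_i(z)\|\le Ce^{C/|z|}$ for $|z|\le1$ and bounded $\arg z$. The gap between
$\Sigma_-$ and $\Sigma_+$ has opening $\pi-2\epsilon$. By Phragm\'en--Lindel\"of,
$f_i\to v_i'$ uniformly in $|\arg z-\phi|\le\frac\pi2+\epsilon$.

Passing to the limit in \eqref{eq:reflect}, we now find
$(v_i',v_j')=\delta_{ij}$ for $i\ge j$. Thus $v_i'$ is orthogonal to the span of
$v'_1,\dots,v'_{i-1}$, which is the span of $\psi_1,\dots,\psi_{i-1}$. This forces
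$v_i'=v_i$, and $(v_i,v_i)=1$ gives $v_i=\pm\psi_i/\sqrt{(\psi_i,\psi_i)}$.

In the second case, \eqref{eq:decay} gives limits
$v_i'\in v_i+\sum_{j>i}\C v_j$ in $\Sigma_-$, and \eqref{eq:reflect} gives limits
in $\Sigma_+$. We conclude in the same way, $v'_i$ now being orthogonal to
$\psi_{i+1},\dots,\psi_n$.
\end{proof}

\subsection{Sorting by mutations}
An adjacent pair $(E,E')$ in a full exceptional collection may be replaced by its
\emph{right mutation} $(E',R_{E'}E)$ or by its \emph{left mutation} $(L_EE',E)$.
The result is again a full exceptional collection \cite{Bon}. We normalize shifts
so that, in the $K$-group,
\[
[R_{E'}E]=[E]-\chi(E,E')[E'],\qquad [L_EE']=[E']-\chi(E,E')[E].
\]
A \emph{mutation} of a collection is the result of finitely many such steps.

\begin{lemma}
\label{lem:sort}
Label the members of a full exceptional collection $E_1,\dots,E_n$ in an arbitrary
order. Then the collection has a mutation $(E_1',\dots,E_n')$, exceptional in the
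order written, such that $[E_i']\in[E_i]+\sum_{j<i}\Z[E_j]$ for all $i$. The same
holds with $\sum_{j>i}$.
\end{lemma}

\begin{proof}
If an object labelled $i$ is immediately followed by one labelled $j<i$, apply a
right mutation to this pair and give the new object the label $i$. This changes
the class labelled $i$ by a multiple of the class labelled $j$, so the triangular
form of the classes is preserved. The number of inversions in the sequence of
labels drops by one, so the process ends with the labels in increasing order. For
the second assertion use left mutations, and give the new object the label $j$.
\end{proof}

\subsection{The criterion}

\begin{theorem}
\label{thm:criterion}
Let $\cE$ be a full exceptional collection whose flat sections, taken in some
order, form an exponential basis in some sector. Then for every admissible phase
$\phi$ and every numbering \eqref{eq:order}, there is a mutation
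$(E_1',\dots,E_n')$ of $\cE$ such that $\{\Gg_F\Ch(E_i')\}$ is the asymptotic basis
of phase $\phi$.
\end{theorem}

\begin{proof}
Suppose first that the sector contains one of the rays
$\arg z=\phi\pm\frac\pi2$. Let $E_i$ be the member of $\cE$ corresponding to
$\psi_i$, and let $(E_i')$ be given by the matching case of Lemma \ref{lem:sort}.
By Lemma \ref{lem:euler}, $[s_{E_i'},s_{E_j'})=\chi(E_i',E_j')=\delta_{ij}$ for
$i\ge j$. So Proposition \ref{prop:widen} applies to $s_i=s_{E_i}$ and
$y_i=s_{E_i'}$.

The non-admissible phases form a discrete set, so this proves the assertion for
at least one $\phi$. If it holds for $\phi$, the mutated collection gives an
exponential basis in the sector $|\arg z-\phi|<\frac\pi2+\epsilon$. This sector
contains one of the rays $\arg z=\phi'\pm\frac\pi2$ whenever
$|\phi'-\phi|\le\pi$, so the assertion holds for all such admissible $\phi'$. Every
admissible phase is reached in finitely many steps.
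\end{proof}

\section{Gamma conjectures for Grassmannians}
\label{sec:G}
We now write down the flat sections of Kapranov's bundles on $\G=G(r,N)$ and
check the hypothesis of Theorem \ref{thm:criterion}.

\subsection{Statement}
Throughout, $\nu$ ranges over the partitions $N-r\ge\nu_1\ge\dots\ge\nu_r\ge0$, and
$S^\nu$ is the corresponding Schur functor. By Kapranov's theorem \cite{Kap}, the
bundles $S^\nu V^*$, ordered by increasing $|\nu|$, are a full exceptional
collection of $\Db(\G)$.

\begin{theorem}[Galkin--Golyshev--Iritani]
\label{thm:main}
Let $1\le r\le N-1$.
\begin{enumerate}
\item $\G$ satisfies Property $\O$ and Gamma Conjecture I.
\item The product $\star_0$ of $\G$ is semisimple and $\G$ satisfies Gamma
Conjecture II. For every admissible phase, the asymptotic basis is
$\{\Gg_\G\Ch(E_i)\}$ for a mutation $(E_i)$ of Kapranov's collection.
\end{enumerate}
\end{theorem}

Part (2) is proved in \S\ref{subsec:kapranov} and Part (1) in
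\S\ref{subsec:gammaI}. By Proposition \ref{prop:tau}, Part (2) then holds at the
semisimple points of big quantum cohomology as well.

\subsection{Quantum Satake}
\label{subsec:satake}
Let $\Lambda$ be the ring of symmetric polynomials in $x_1,\dots,x_r$, with
complete symmetric polynomials $h_k$ and Schur polynomials $\sigma_\nu$. Put
$\varepsilon=(-1)^{r-1}$ and
\[
\Lambda_p=\Lambda/(h_{N-r+1},\dots,h_{N-1},h_N-p),\qquad p\in\C.
\]
Classically $(H^\bullet(\G),\cup)=\Lambda_0$, the $x_i$ being the Chern roots of
$V^*$. By Siebert--Tian \cite{ST} and Bertram's quantum Giambelli formula
\cite{Ber}, $(H^\bullet(\G),\star_0)=\Lambda_\varepsilon$, and in both
presentations the Schubert basis is represented by the $\sigma_\nu$. We have
$c_1(\G)=N(x_1+\dots+x_r)$.

Let $W=H^\bullet(\P^{N-1})$, with basis $1,x,\dots,x^{N-1}$ and grading operator
$\mu x^k=(k-\frac{N-1}2)x^k$. Identifying $W$ with $\C[x]/(x^N-p)$, let $X_p$ be
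multiplication by $x$. We regard $\wedge^rW$ as the antisymmetric part of
$\C[x_1,\dots,x_r]/(x_1^N-p,\dots,x_r^N-p)$ via
$f_1\wedge\dots\wedge f_r=\det(f_j(x_i))$. With $\Delta=\prod_{i<j}(x_i-x_j)$, we
identify $H^\bullet(\G)$ with $\wedge^rW$ by
\begin{equation}
\label{eq:satake}
\sigma_\nu\longmapsto\Delta\sigma_\nu
=x^{\nu_1+r-1}\wedge x^{\nu_2+r-2}\wedge\dots\wedge x^{\nu_r}.
\end{equation}

\begin{lemma}[cf.~\cite{BCFK,GM}]
\label{lem:satake}
Let $p\in\{0,\varepsilon\}$ and $f\in\Lambda$. Under \eqref{eq:satake}, the class of
$f$ in $\Lambda_p$ corresponds to $\Delta f$, and it acts on $\wedge^rW$ as
multiplication by $f$, both taken modulo the $x_i^N-p$. The operators $\rho$,
$(c_1(\G)\star_0)$ and $\mu$ of $\G$ are induced by $NX_0$, $NX_\varepsilon$ and
$\mu$ through the Leibniz rule.
\end{lemma}

\begin{proof}
The $\Lambda$-linear map $f\mapsto\Delta f$ from $\Lambda$ to $\wedge^rW$ sends
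$h_k$ to $x^{k+r-1}\wedge x^{r-2}\wedge\dots\wedge1$. Since $x^N=p$, this is $0$ for
$N-r<k<N$ and $p\Delta$ for $k=N$. So the map factors through $\Lambda_p$, where it
coincides with \eqref{eq:satake}. This proves everything except the claim about
$\mu$, which is the identity
$\sum_j(\nu_j+r-j-\frac{N-1}2)=|\nu|-\frac{r(N-r)}2$.
\end{proof}

For $a\in\Z+\frac{r-1}2$ put $\xi_a=e^{-2\pi\iu a/N}$. Then $\xi_a^N=\varepsilon$,
so $v_a=\sum_{k=0}^{N-1}\xi_a^{-k}x^k$ is an eigenvector of $X_\varepsilon$ with
eigenvalue $\xi_a$. To a partition $\nu$ we attach the numbers
\begin{equation}
\label{eq:a}
a_j=\nu_j+\tfrac{r+1}2-j,\qquad j=1,\dots,r.
\end{equation}
As $\nu$ varies, $\{a_1,\dots,a_r\}$ runs over the $r$-element subsets of the $N$
numbers $a\in\Z+\frac{r-1}2$ satisfying
\begin{equation}
\label{eq:window}
\bigl|a-\tfrac{N-r}2\bigr|\le\tfrac{N-1}2 .
\end{equation}
Hence the vectors $v_\nu=v_{a_1}\wedge\dots\wedge v_{a_r}$ form a basis of
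$H^\bullet(\G)$. By Lemma \ref{lem:satake}, quantum multiplication by $f$ acts on
$v_\nu$ as the scalar $f(\xi_{a_1},\dots,\xi_{a_r})$. Thus
$(H^\bullet(\G),\star_0)$ is the direct sum of the one-dimensional ideals
$\C v_\nu$. It is therefore semisimple, the $v_\nu$ are multiples of its primitive
idempotents, and the corresponding eigenvalues of $(c_1(\G)\star_0)$ are
\[
u_\nu=N(\xi_{a_1}+\dots+\xi_{a_r}).
\]

\subsection{The Mellin solution}
\label{subsec:mellin}
For $t>0$ define $g(t)=\sum_{k=0}^{N-1}g_k(t)x^k\in W$ by
\[
g_k(t)=\frac1{2\pi\iu}\int_{c-\iu\infty}^{c+\iu\infty}
w^{N-1-k}\,\Gamma(w)^N\,t^{-Nw}\,dw,\qquad c>0.
\]
The integrand decays exponentially in vertical strips, so the choice of $c$ is
immaterial. We have $tg_{k+1}'=-Ng_k$, and $w\Gamma(w)=\Gamma(w+1)$ gives
$tg_0'=-Nt^Ng_{N-1}$. That is, $tg'=-NX_{t^N}g$, and $g$ extends to the universal
cover of $\C^\times$. In view of the relation
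\begin{equation}
\label{eq:homog}
t^\mu X_{t^Np}\,t^{-\mu}=tX_p,
\end{equation}
the function $m(t)=t^\mu g(t)$ solves
\begin{equation}
\label{eq:P}
m'=(-NX_1+\mu/t)\,m.
\end{equation}
This is equation \eqref{eq:qde} for $\P^{N-1}$ in the variable $t=1/z$.

We use the following existence theorem \cite[Theorem 12.3]{Was}.
\begin{quote}
Let $M_0$, $M_1$ be square matrices, and let $M_0$ have distinct eigenvalues
$\lambda_j$ with eigenvectors $\mathbf v_j$. In any sector of opening less than
$\pi$, the system $m'=(M_0+M_1/t)m$ has a basis of solutions which are asymptotic,
as $t\to\infty$, to formal solutions
$e^{\lambda_jt}t^{\beta_j}(\mathbf v_j+\mathbf v_j't^{-1}+\cdots)$.
\end{quote}

\begin{lemma}[cf.~\cite{Bar,Guz}]
\label{lem:mellin}
\leavevmode
\begin{enumerate}
\item As $t\to0$ along any ray, $g(t)=t^{-Nx}\Gamma(1+x)^N+O(|t|^\epsilon)$ for
some $\epsilon>0$. Here power series in $x$ are taken modulo $x^N$.
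\item As $t\to\infty$ in the sector $|\arg t|<\pi$, the function $e^{Nt}m(t)$ tends
to a non-zero multiple of $\mathbf v=1+x+\dots+x^{N-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $t>0$, move the contour to $\re w=-\frac12$. The new integral is
$O(t^{N/2})$, and the residue at $w=0$ is the coefficient of $w^k$ in
$t^{-Nw}\Gamma(1+w)^N$. So $(2\pi)^{-(N-1)/2}m(1/z)$ satisfies \eqref{eq:framing}
for $\P^{N-1}$, with $\alpha=\Gamma(1+x)^N$, along one ray. It therefore equals
$\Phi(\alpha)$ and satisfies \eqref{eq:framing} along every ray.

(2) For real $t\ge1$ take $c=t$. On the contour,
\[
|w^{N-1-k}\Gamma(w)^N|\le|\Gamma(w+1)|^N\le\Gamma(t+2)^N|w+1|^{-2}.
\]
Hence $\|g(t)\|\le C\,\Gamma(t+2)^Nt^{-Nt}$. By Stirling's formula, $e^{Nt}m(t)$
grows at most polynomially as $t\to+\infty$.

Any direction in $(-\pi,\pi)$ lies in a sector of opening less than $\pi$ which
also contains the positive real axis. Expand $m$ in the basis of solutions of
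\eqref{eq:P} given in that sector by the theorem above. The matrix $X_1$ is a
cyclic permutation, so $-NX_1$ has distinct eigenvalues. One of them is $-N$, with
eigenvector $\mathbf v$, and all the others have larger real part. By the bound
just proved, only the solution with exponent $-N$ occurs in $m$; and $m\ne0$ by
(1). So $m$ is asymptotic to a non-zero multiple of a formal solution
$e^{-Nt}t^\beta(\mathbf v+\mathbf v't^{-1}+\cdots)$ throughout the sector.
Substitution in \eqref{eq:P} gives $(\beta-\mu)\mathbf v=N(1-X_1)\mathbf v'$.
Summing the coordinates of both sides, we get $N\beta=\tr\mu=0$.
\end{proof}

\subsection{Flat sections of Kapranov's bundles}
\label{subsec:kapranov}
For $a\in\Z+\frac{r-1}2$ set
\[
m_a(z)=z^{-\mu}g(\xi_a/z)=\xi_a^{-\mu}\,m(\xi_a/z),
\qquad\text{where }\log\xi_a=-2\pi\iu a/N.
\]

\begin{proposition}
\label{prop:kapranov}
With $a_j$ as in \eqref{eq:a}, the flat section $s_{S^\nu V^*}$ is a non-zero
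constant multiple of $m_{a_1}\wedge\dots\wedge m_{a_r}$. The function
$e^{u_\nu/z}s_{S^\nu V^*}(z)$ tends to a non-zero multiple of $v_\nu$ as $z\to0$ in
the sector
\begin{equation}
\label{eq:sector}
\bigl|\arg z+2\pi a_j/N\bigr|<\pi\qquad\text{for all }j=1,\dots,r.
\end{equation}
\end{proposition}

\begin{proof}
The equation for $g$ and \eqref{eq:homog} give
$zm_a'=(NX_\varepsilon/z-\mu)m_a$. By Lemma \ref{lem:satake},
$m_{a_1}\wedge\dots\wedge m_{a_r}$ is a flat section for $\G$. Put
$\gamma_a=e^{2\pi\iu ax}\Gamma(1+x)^N\in W$. By Lemma \ref{lem:mellin}(1), we have
$z^\mu m_a=z^{Nx}\gamma_a+O(z^{-\epsilon})$ as $z\to+\infty$, and hence
\[
z^\mu(m_{a_1}\wedge\dots\wedge m_{a_r})
=z^\rho(\gamma_{a_1}\wedge\dots\wedge\gamma_{a_r})+O(z^{-\epsilon/2}).
\]
On the other hand, let
$D=\prod_{i<j}(e^{\pi\iu(x_i-x_j)}-e^{-\pi\iu(x_i-x_j)})$. The relation
$[T\G]=N[V^*]-[V^*\otimes V]$ with the reflection formula, and Weyl's character
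formula, give respectively
\[
\Gg_\G=\frac{D}{(2\pi\iu)^{\binom r2}\Delta}\prod_{i=1}^r\Gamma(1+x_i)^N,
\qquad
\Ch(S^\nu V^*)=\frac{\det(e^{2\pi\iu a_jx_i})}{D},
\]
where the right-hand sides are symmetric power series. Multiplying their product
by $\Delta$ and using Lemma \ref{lem:satake} with $p=0$, we obtain
\begin{equation}
\label{eq:gammawedge}
\Gg_\G\Ch(S^\nu V^*)=(2\pi\iu)^{-\binom r2}\,
\gamma_{a_1}\wedge\dots\wedge\gamma_{a_r}.
\end{equation}
The first assertion now follows from the characterization \eqref{eq:framing}.

By Lemma \ref{lem:mellin}(2), $e^{N\xi_a/z}m_a(z)$ tends to a non-zero multiple of
$\xi_a^{-\mu}\mathbf v=\xi_a^{(N-1)/2}v_a$ in the sector
$|\arg z+2\pi a/N|<\pi$. Taking the wedge product gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Semisimplicity was shown in \S\ref{subsec:satake}. By \eqref{eq:window}, every
sector \eqref{eq:sector} contains the sector
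\begin{equation}
\label{eq:common}
\Bigl|\arg z+\frac{\pi(N-r)}N\Bigr|<\frac\pi N .
\end{equation}
So the flat sections of Kapranov's collection form an exponential basis there,
and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{remark}
When the ray $\arg z=\phi+\frac\pi2$ lies in \eqref{eq:common}, the proof gives the
mutation explicitly: sort Kapranov's collection by decreasing
$\im(e^{-\iu\phi}u_\nu)$, using right mutations. For $G(2,4)$ and $\phi$ slightly
larger than $-\pi$, the result is
\[
\bigl(\O(1),\ R_{\O(1)}\O,\ R_{\O(1)}V^*,\ V^*(1),\ \O(2),\
R_{\O(2)}R_{V^*(1)}S^2V^*\bigr).
\]
The third and fourth objects both belong to the eigenvalue $0$. By
\eqref{eq:reflect} their Euler pairing must vanish, and indeed it equals
$\chi(V^*,V^*(1))-4\chi(\O(1),V^*(1))=16-16$.
\end{remark}

\subsection{Gamma Conjecture I for Grassmannians}
\label{subsec:gammaI}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
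Let $u_\nu=Te^{\iu\theta}$ be an eigenvalue of maximal modulus. Then
$\xi_{a_1},\dots,\xi_{a_r}$ are $r$ roots of $\xi^N=\varepsilon$ nearest to
$e^{\iu\theta}$; otherwise, exchanging one root would produce an eigenvalue $u$
with $\re(e^{-\iu\theta}u)>T$. So these roots are consecutive on the circle. There
are $N$ sets of $r$ consecutive roots, and they give the $N$ distinct eigenvalues
\[
e^{2\pi\iu k/N}u_\emptyset\quad(0\le k<N),\qquad
u_\emptyset=N\frac{\sin(\pi r/N)}{\sin(\pi/N)}>0 .
\]
The Fano index of $\G$ is $N$, so Property $\O$ holds, with $T=u_\emptyset$.

By Part (2) there is an exponential basis $(y_j)$ in a sector containing the
positive real axis. As in Lemma \ref{lem:tri}, $\sum_jb_jy_j$ lies in $\cA$ if and
only if every $b_je^{(T-u_j)/z}$ grows at most polynomially as $z\to+0$. Since
$\re u_j<T$ for all $j$ but one, $\cA$ is a line. For $\nu=\emptyset$ we have
$|a_j|\le\frac{r-1}2<\frac N2$, so the sector \eqref{eq:sector} contains the
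positive real axis. By Proposition \ref{prop:kapranov}, $s_\O$ is a non-zero
element of $\cA$.
\end{proof}

\appendix

\section{Independence of $\tau$}
\label{app:tau}
Here we show that the conclusion of Theorem \ref{thm:criterion} spreads from
$\tau=0$ to the other semisimple points. This is known from the theory of
isomonodromic deformations \cite{Dub99,GGI,CDG2}; we give a direct proof.

Let $B$ be the universal cover of a connected open neighbourhood of $0$ in
$H^\bullet(F)$ on which the big quantum product $\star_\tau$ is holomorphic. With
$\mathrm{Eu}$ the Euler vector field, equation \eqref{eq:qde} extends to the flat
connection
\[
\nabla=d+\frac1z(d\tau\,\star_\tau)
+\Bigl(\mu-\frac1z(\mathrm{Eu}\,\star_\tau)\Bigr)\frac{dz}z .
\]
Flat sections extend uniquely over $B$, and $[\cdot,\cdot)$ is independent of
$\tau$. Assume that $\star_0$ is semisimple. The semisimple locus $B^{\rm ss}$ is
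then the complement of a proper analytic subset, hence connected. At each of its
points, \S\ref{subsec:exp} and \S\ref{sec:criterion} apply word for word, the $u_i$
now being the eigenvalues of $(\mathrm{Eu}\,\star_\tau)$. These are local
coordinates on $B^{\rm ss}$, with $\partial\tau/\partial u_i=\psi_i$
\cite[Lecture 3]{Dub99}.

\subsection{Local exponential bases}
We use Levinson's theorem in the following special case \cite[Theorem 1.3.1]{Eas}.
\begin{quote}
If $M_0=\diag(\kappa_1,\dots,\kappa_n)$ is constant and $M_1(p)$ is integrable on
$[p_0,\infty)$, then for each $i$ the system $f'=(M_0+M_1)f$ has a solution such
that $e^{-\kappa_ip}f(p)$ tends to the $i$th coordinate vector $e_i$ as
$p\to\infty$.
\end{quote}

\begin{lemma}
\label{lem:local}
Let $\tau_0\in B^{\rm ss}$ and $\theta\in\R$. There are $\nabla$-flat sections
$s_1,\dots,s_n$, a neighbourhood $B_0$ of $\tau_0$ and a sector $\Sigma$ containing
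the ray $\arg z=\theta$, such that $(s_i)$ is an exponential basis in $\Sigma$ at
every point of $B_0$.
\end{lemma}

\begin{proof}
Put $t=1/z$ and $U=\diag(u_1,\dots,u_n)$. In the orthonormal frame $\Psi$ of
normalized idempotents,
\[
\nabla=d+d(tU)+\omega,\qquad\omega=\Psi^{-1}d\Psi-\Psi^{-1}\mu\Psi\,dt/t,
\]
and $\omega$ is skew-symmetric. Both $\nabla$ and $d+\omega$ are flat, so
$d(tu_k-tu_j)\wedge\omega_{jk}=0$. For $j\ne k$, it follows that $\omega_{jk}$ is a
multiple of the nowhere vanishing form $d(tu_k-tu_j)$. Comparing the coefficients
of $du_k$, we get $\omega=t^{-1}[R,d(tU)]$ for a matrix $R(\tau)$ holomorphic near
$\tau_0$. In the frame $\Psi(1+R/t)$, for large $|t|$, the connection becomes
$d+d(tU)+\Omega$ with
\[
\Omega=(1+R/t)^{-1}\bigl(d(R/t)+\omega R/t\bigr)
=O(t^{-2})\,dt+\sum_kO(t^{-1})\,du_k .
\]

Introduce coordinates $p>0$ and $\eta=(\eta_0,\eta_1,\dots,\eta_n)\in\R\times\C^n$
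by
\[
t=e^{-\iu\theta}(p+\iu\eta_0),\qquad u_j=u_j(\tau_0)+\eta_j/t .
\]
Consider the truncated cone $K=\{p\ge p_0,\ |\eta|\le\delta p\}$, with $\delta$
small and $p_0$ large. It contains all $(\tau,z)$ with $\tau$ near $\tau_0$, $\arg z$
near $\theta$ and $|z|$ small. On $K$, the coefficients of $\Omega$ with respect to
$dp$ and $d\eta$ are $O(p^{-2})$. Fix $i$. The functions $\lambda_j=t(u_j-u_i)$ are
$\R$-linear in $(p,\eta)$, and the section $s_i=e^{-tu_i}\Psi(1+R/t)f$ is flat if
and only if
\begin{equation}
\label{eq:f}
d(e^{\lambda_j}f_j)=-e^{\lambda_j}(\Omega f)_j,\qquad j=1,\dots,n.
\end{equation}
It suffices to find a solution with $f\to e_i$ uniformly on $K$ as $p\to\infty$.

Levinson's theorem gives a solution with $f\to e_i$ on the axis $\eta=0$; we extend
it to $K$ by flatness. Since $\lambda_i=0$, the function $f-e_i$ satisfies a linear
system with bounded coefficients and inhomogeneous term $-\Omega e_i$. By
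Gronwall's inequality in the $\eta$-directions, $f\to e_i$ uniformly on each tube
$K_M=K\cap\{|\eta|\le M\}$. In particular $S_M=\sup_{K_M}\max_j|f_j|$ is finite.

Let $P=(p,\eta)\in K_M$. If $\partial_p\re\lambda_j\le0$, integrate \eqref{eq:f}
from $P$ to infinity with $\eta$ fixed. This gives
\[
|f_j(P)-\delta_{ij}|\le CS_M/p .
\]
If $\partial_p\re\lambda_j>0$, then $\re\lambda_j\ge cp$ on $K$ for some $c>0$,
because $\delta$ is small. Integrate \eqref{eq:f} along the segment from
$(p_0/p)P$ to $P$, which lies in $K_M$. This gives
\[
|f_j(P)|\le C_0e^{-c(p-p_0)}+CS_M\int_{p_0}^pe^{-c(p-q)}q^{-2}\,dq,
\]
where $C_0$ bounds $f$ on the compact base $K\cap\{p=p_0\}$. The constant $C$ is
independent of $M$ and of $p_0\gg0$. Together the two estimates give
$S_M\le1+C_0+CS_M/p_0$. Taking $p_0\ge2C$, we get $S_M\le2(1+C_0)$ for all $M$. The
same two estimates now show that $f\to e_i$ uniformly on $K$.
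\end{proof}

\subsection{Propagation}

\begin{proposition}
\label{prop:tau}
Suppose that $\cE$ satisfies the hypothesis of Theorem \ref{thm:criterion} at
$\tau=0$. Then the conclusion of that theorem holds at every $\tau\in B^{\rm ss}$.
\end{proposition}

\begin{proof}
Let $B'\subset B^{\rm ss}$ be the set of points at which some mutation of $\cE$
gives an exponential basis in some sector. By Theorem \ref{thm:criterion} it is
enough to prove $B'=B^{\rm ss}$. As $B^{\rm ss}$ is connected and $0\in B'$, it
suffices to find, for each $\tau_0\in B^{\rm ss}$, a neighbourhood which is either
disjoint from $B'$ or contained in it.

Let $\phi_0$ be admissible at $\tau_0$. Take $s_i$, $B_0$ and $\Sigma$ from Lemma
\ref{lem:local} with $\theta=\phi_0+\frac\pi2$. Shrink $B_0$ and $\Sigma$ so that
every strict inequality $\re(u_j/z)>\re(u_i/z)$ which holds at $\tau_0$ on the ray
$\arg z=\theta$ persists on $B_0\times\Sigma$.

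Suppose that $\tau_1\in B_0\cap B'$. Choose $\phi$ admissible at $\tau_1$ such that
the ray $\arg z=\phi+\frac\pi2$ lies in $\Sigma$, and number the idempotents so
that \eqref{eq:order} holds for $(\tau_1,\phi)$. By the choice of $B_0$ and
$\Sigma$, it then holds for $(\tau_0,\phi_0)$ too. Theorem \ref{thm:criterion}
gives a mutation $(E_1,\dots,E_n)$ of $\cE$ such that the $y_i=s_{E_i}$ form the
asymptotic basis at $(\tau_1,\phi)$. By Lemma \ref{lem:tri} at $\tau_1$, we have
$y_i\in s_i+\sum_{j<i}\C s_j$ after rescaling the $s_i$. This relation between flat
sections holds for all $\tau$, so Proposition \ref{prop:widen} shows that $(y_i)$
is the asymptotic basis at $(\tau_0,\phi_0)$. By Lemma \ref{lem:tri} at $\tau_0$,
the difference $y_i-s_i$ involves only those $s_j$ for which
$\re(u_j/z)>\re(u_i/z)$ on $B_0\times\Sigma$. Hence $(y_i)$ is an exponential basis
in $\Sigma$ at every point of $B_0$, and $B_0\subset B'$.
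\end{proof}

\end{document}
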